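\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}

\title{Large Prime Factors of Partition Rank Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

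\begin{document}
\maketitle

\begin{abstract}
Using the secondary terms of the circle method, we show that almost all exponentially large coefficients $a(n)$ of an integral mock modular form of weight $1/2$ or $3/2$ have a prime factor exceeding $\sqrt n/\omega(n)$, for any function $\omega$ tending to infinity. This applies to differences of Dyson's rank counts for every modulus. The same bound holds for Andrews' smallest parts function.
\end{abstract}

\section{Introduction and statement of results}

Write $p(n)$ for the number of partitions of $n$. Dyson's \emph{rank} \cite{Dyson} of a partition is obtained by subtracting the number of parts from the largest part. We let $N(m,n)$ count the partitions of $n$ of rank $m$, and $N(r,t,n)$ those of rank congruent to $r$ modulo $t$. The analogous counts for the Andrews--Garvan crank \cite{AG} are $M(m,n)$ and $M(r,t,n)$.

The size of these numbers is well understood. Bringmann and Dousse \cite{BD} proved Dyson's conjectured asymptotic formula for $M(m,n)$, and Dousse and Mertens \cite{DM} showed that $N(m,n)$ obeys the same formula. Much of the arithmetic lies in what is left when the main terms cancel. For instance, Ramanujan's congruences modulo $5$ and $7$ come from the vanishing of the \emph{rank differences}
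\[
N(r,t,n)-N(s,t,n)
\]
on certain progressions \cite{ASD}. The numbers
\[
a_f(n):=N(0,2,n)-N(1,2,n)
\]
are the coefficients of Ramanujan's mock theta function $f(q)$. Comparing the rank with the crank gives Andrews' smallest parts function \cite{AndrewsSpt}: for $n\ge2$,
\[
\spt(n)=\frac12\sum_{m\in\Z}m^2\bigl(M(m,n)-N(m,n)\bigr).
\]

Many congruences are known for such sequences, see for example \cite{Ono,BOrank}, but they say little about the factorization of a typical term. Let $P(a)$ be the largest prime factor of an integer $a$, with $P(0)=P(\pm1)=1$. Answering a question of Erd\H{o}s and Ivi\'c \cite{EI}, Schinzel showed that $P(p(n))$ is unbounded. Schinzel and Wirsing \cite{SW} proved that $\gg\log X$ primes divide $p(1)p(2)\cdots p(X)$. For typical $n$, the best result that we know in the literature is the following \cite{CL}. Here and below, ``almost all'' means outside a set of natural density zero.

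\begin{theorem}[Cilleruelo--Luca]\label{theo:CL}
For almost all $n$ we have $P(p(n))>\log\log n$.
\end{theorem}

We prove that for rank differences one can replace $\log\log n$ by any function which is $o(\sqrt n)$. The result holds for all mock modular forms of weight $1/2$ or $3/2$ on congruence subgroups, including weakly holomorphic forms. Our conventions are fixed in Definition~\ref{def:mock}.

\begin{theorem}\label{theo:main}
Let $\sum_{n\in\rho+\Z}a(n)q^n$ be a mock modular form of weight $1/2$ or $3/2$ with integer coefficients, and let $\varepsilon>0$. Call an index $n>0$ \emph{large} if $|a(n)|\ge e^{\varepsilon\sqrt n}$.
\begin{enumerate}[(i)]
\item For every $\sigma>0$ there is $c>0$ with the following property. If $X$ is sufficiently large, then every set of at least $\sigma X$ large indices $n\le X$ contains at least $c\sqrt X/\log X$ indices whose coefficients are multiplicatively independent.
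\item If $\omega(n)\to\infty$, then the large indices with $P(a(n))\le\sqrt n/\omega(n)$ have density zero.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rank}
Fix integers $t\ge2$, $r$, $s$, a number $\varepsilon>0$, and a function $\omega(n)\to\infty$. For almost all $n$, either $|N(r,t,n)-N(s,t,n)|<e^{\varepsilon\sqrt n}$ or
\[
P\bigl(N(r,t,n)-N(s,t,n)\bigr)>\frac{\sqrt n}{\omega(n)}.
\]
The same holds for the crank.
\end{corollary}

Some alternative of this kind is necessary, in view of Dyson's rank identities. For $a_f(n)$ and $\spt(n)$ it does not arise, and we can bound the exceptional set.

\begin{theorem}\label{theo:spt}
Let $a(n)$ be $\spt(n)$ or $a_f(n)$. Uniformly for $X\ge16$ and $y\ge2$,
\[
\#\{n\le X:\ P(a(n))\le y\}\ll X\left(\Bigl(\frac{y}{\sqrt X}\Bigr)^{1/4}+\frac{\log\log X}{\log X}\right).
\]
In particular, if $\omega(n)\to\infty$, then $P(a(n))>\sqrt n/\omega(n)$ for almost all $n$.
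\end{theorem}

\begin{remark}
Theorem~\ref{theo:main} also applies to Ramanujan's mock theta functions of orders $5$ and $7$, by \cite{Zwegers}, and to traces of singular moduli, by \cite{ZagTraces}.
\end{remark}

\begin{remark}
The idea of bounding a multiplicative rank from below by producing small non-zero combinations of logarithms is due to Schinzel and Wirsing \cite{SW}. Our combinations have only three terms, taken at indices $bc_1,bc_2,bc_3$, so that they can be found in any dense set. They cancel the logarithm of the main term exactly and leave the second term of the circle method.
\end{remark}

\begin{remark}
We do not improve Theorem~\ref{theo:CL} for $p(n)$ itself, and we do not treat the individual counts $N(m,n)$. In weight $-1/2$ the main term has the extra factor $1-6/(\pi\sqrt{24n-1})$, whose logarithm our combinations do not cancel.
\end{remark}

In Section~\ref{sec:prelim} we collect facts on mock modular forms, Sali\'e sums and the sieve. Section~\ref{sec:circle} gives the expansion of the coefficients by the circle method. In Section~\ref{sec:asympt} we show that this expansion almost always has a non-zero second term. Section~\ref{sec:count} turns that term into a lower bound for the multiplicative rank and completes the proofs.

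\section{Preliminaries}\label{sec:prelim}

\subsection{Mock modular forms}

We write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$ with $\tau\in\bbH$, and take principal branches of powers. The letter $\gamma$ denotes a matrix $\left(\begin{smallmatrix}h&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $c>0$. The multiplier $\nu$ of Dedekind's eta function is defined by
\[
\eta(\gamma\tau)=\nu(\gamma)\bigl(-i(c\tau+d)\bigr)^{1/2}\eta(\tau).
\]

\begin{lemma}[cf.\ Chapter 4 of \cite{Knopp}]\label{lem:eta}
The number $\nu(\gamma)$ is a $24$th root of unity. If $d>0$, it is the product of a function of $\gamma$ modulo $24$ and a Jacobi symbol, which is $\leg dc$ for $c$ odd and $\leg cd$ for $c$ even.
\end{lemma}

The next definition lists the only properties of mock modular forms that we use.

\begin{definition}\label{def:mock}
Let $k\in\{\frac12,\frac32\}$ and $\rho\in\Q$. We call $\sum_{n\in\rho+\Z}a(n)q^n$ a \emph{mock modular form of weight $k$} if there is a smooth function $F:\bbH\to\C$ with the following properties.
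\begin{enumerate}[(i)]
\item We have $F(\tau+1)=e(\rho)F(\tau)$, and for all $n>0$ in $\rho+\Z$ and $y>0$,
\[
a(n)=\int_0^1F(u+iy)\,e\bigl(-n(u+iy)\bigr)\,du .
\]
\item The function $F/\eta^{2k}$ is invariant under $\Gamma(N)$ for some multiple $N$ of $24$.
\item For each $\gamma$ and $\Im\tau\ge\frac12$ we have
\[
F_\gamma(\tau):=\bigl(-i(c\tau+d)\bigr)^{-k}F(\gamma\tau)=\sum_{m>0}b_\gamma(m)e(-m\tau)+O(\Im\tau),
\]
where the sum is finite.
\end{enumerate}
\end{definition}

These properties hold when $F$ is a harmonic Maass form on a congruence subgroup whose shadow is a holomorphic modular form (possibly zero), and $\sum a(n)q^n$ is its holomorphic part. By (ii),
\begin{equation}\label{eq:congr}
F_{\gamma'}=\bigl(\nu(\gamma')/\nu(\gamma)\bigr)^{2k}F_\gamma\qquad\text{if }\gamma'\equiv\gamma\pmod N .
\end{equation}
So there are only finitely many functions $F_\gamma$, and (iii) is uniform in $\gamma$. The functions $F$ and $F_\gamma$ have period $N$. Hence $N\rho\in\Z$, and there is $m_0>0$ such that
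\begin{equation}\label{eq:m0}
b_\gamma(m)\ne0\quad\Longrightarrow\quad Nm\in\Z\ \text{ and }\ m\le m_0 .
\end{equation}

For the rank, the next lemma comes from writing the generating function in terms of Appell--Lerch sums and applying Zwegers' transformation laws. See \cite[Chapter 1]{Zwegers}, \cite[Theorem 7.1]{ZagBourbaki} and \cite{BOrank}. For the crank, the series is a constant multiple of $\eta^2$ divided by Jacobi's theta function at a torsion point, and so is weakly holomorphic.

\begin{lemma}\label{lem:rankmock}
If $\zeta\ne1$ is a root of unity, then
\[
\sum_{m,n}N(m,n)\zeta^mq^{n-1/24}\qquad\text{and}\qquad\sum_{m,n}M(m,n)\zeta^mq^{n-1/24}
\]
are mock modular forms of weight $1/2$. Here we use the usual convention $M(\pm1,1)=1$, $M(0,1)=-1$.
\end{lemma}

\subsection{Sali\'e sums and the sieve}

For a prime $\ell$, we write $e_\ell(x)=e(x/\ell)$ for $x$ modulo $\ell$, and $\bar x$ for the inverse of $x$. Rational numbers with denominator prime to $\ell$ are read modulo $\ell$.

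\begin{lemma}\label{lem:salie}
If $\ell$ is an odd prime and $uv$ is a non-zero square modulo $\ell$, then
\[
\sum_{x=1}^{\ell-1}\leg x\ell e_\ell(u\bar x+vx)\ne0 .
\]
\end{lemma}

\begin{proof}
By Sali\'e's formula \cite[Lemma 12.4]{IK}, the sum has absolute value $2\sqrt\ell\,|\cos(2\pi w/\ell)|$, where $w^2\equiv4uv\pmod\ell$. The cosine is non-zero because $\ell$ is odd.
\end{proof}

We also need the standard upper bound sieve.

\begin{lemma}[cf.\ Chapter 3 of \cite{MV}]\label{lem:sieve}
For $2\le z_0\le z_1\le X$, the number of positive integers up to $X$ with no prime factor in $(z_0,z_1]$ is $O(X\log z_0/\log z_1)$.
\end{lemma}

\section{The circle method}\label{sec:circle}

Fix a mock modular form as in Definition~\ref{def:mock}. For $\mu>0$ and $n\in\rho+\Z$, put
\begin{equation}\label{eq:Kmu}
K_\mu(n):=\sum_{c\ge1}c^{-k}\sum_{\substack{h\bmod c\\(h,c)=1}}b_\gamma(\mu c^2)\,e\!\left(\frac{\mu c^2d-nh}{c}\right),
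\end{equation}
where $\gamma$ has first column $(h,c)$. Multiplying $\gamma$ on either side by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ does not change the summand, so it is well defined. By \eqref{eq:m0} the sum is finite, and $K_\mu$ is periodic in $n$. It vanishes identically unless $\mu$ is rational, and only finitely many $\mu$ above any positive bound have $K_\mu\not\equiv0$.

The following expansion is of the classical Hardy--Ramanujan type. As a weak error term suffices for us, we can give a short proof.

\begin{proposition}\label{prop:expansion}
For every $\varepsilon>0$ we have, as $n\to\infty$,
\[
a(n)=2\pi\sum_{4\pi\sqrt\mu>\varepsilon}K_\mu(n)\Bigl(\frac n\mu\Bigr)^{\frac{k-1}2}I_{k-1}\bigl(4\pi\sqrt{\mu n}\bigr)+O\bigl(e^{\varepsilon\sqrt n}\bigr).
\]
\end{proposition}

\begin{proof}
Let $\tau=u+iy$ with $y=\varepsilon/(4\pi\sqrt n)$. For a reduced fraction $x=h/c$, put $z=\tau-x$. Then $\gamma^{-1}\tau=-d/c-1/(c^2z)$ has imaginary part
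\[
H_x=\frac{y}{c^2|z|^2}\le\frac1{c^2y},
\]
and $F(\tau)=(-icz)^{-k}F_\gamma(\gamma^{-1}\tau)$. Set
\[
\Phi_x(z):=(-icz)^{-k}\sum_{m>0}b_\gamma(m)\,e\!\left(\frac{md}c+\frac m{c^2z}\right).
\]
We always have $\Phi_x(z)\ll y^{-k}e^{2\pi m_0H_x}$. If $H_x\ge\frac12$, then $F(\tau)=\Phi_x(z)+O(y^{-3})$.

For large $n$, a fraction $x$ with maximal $H_x$ has $H_x\ge\sqrt3/2$, and hence $|u-x|<\frac12$. All other fractions have $H_x\le1$, since Ford circles do not overlap. So for fixed $C$,
\[
F(\tau)=\sum_{\substack{x=h/c,\ c\le C\\|u-x|\le1/2}}\Phi_x(\tau-x)+O\!\left(y^{-3}e^{2\pi m_0/(C^2y)}\right).
\]
Take $C^2\ge32\pi^2m_0/\varepsilon^2$. We multiply by $e(-n\tau)$, which has modulus $e^{\varepsilon\sqrt n/2}$, and integrate over $0\le u\le1$. This gives
\[
a(n)=\sum_{c\le C}\ \sum_{\substack{h\bmod c\\(h,c)=1}}e\!\left(-\frac{nh}c\right)\int_{-1/2+iy}^{1/2+iy}\Phi_{h/c}(z)e(-nz)\,dz+O\bigl(e^{\varepsilon\sqrt n}\bigr).
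\]

In the integrals substitute $s=-2\pi iz$, and extend the path from $2\pi y\pm\pi i$ horizontally to $-\infty$. The added rays contribute $O(e^{2\pi ny})$. By the loop integral for the $I$-Bessel function, for $\mu=m/c^2$,
\[
\int_{-1/2+iy}^{1/2+iy}(-iz)^{-k}e\Bigl(\frac\mu z-nz\Bigr)dz=2\pi\Bigl(\frac n\mu\Bigr)^{\frac{k-1}2}I_{k-1}\bigl(4\pi\sqrt{\mu n}\bigr)+O\bigl(e^{\varepsilon\sqrt n/2}\bigr).
\]
Terms with $4\pi\sqrt\mu\le\varepsilon$ are absorbed in the error. Every non-zero term of \eqref{eq:Kmu} with $4\pi\sqrt\mu>\varepsilon$ has $c\le C$, by \eqref{eq:m0}. Collecting terms according to $\mu$ gives the claim.
\end{proof}

Since $I_{\pm1/2}(t)=(e^t\mp e^{-t})/\sqrt{2\pi t}$, there are constants $\lambda_\mu>0$ such that
\begin{equation}\label{eq:pure}
a(n)=n^{\frac k2-\frac34}\sum_{4\pi\sqrt\mu>\varepsilon}\lambda_\mu K_\mu(n)\,e^{4\pi\sqrt{\mu n}}+O\bigl(e^{\varepsilon\sqrt n}\bigr).
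\end{equation}
This simple shape is the reason for restricting to the weights $1/2$ and $3/2$.

\section{Asymptotic behavior}\label{sec:asympt}

The property that we need is the following.

\begin{definition}\label{def:two}
Let $\calD$ be a set of positive integers. A function $a:\calD\to\Z$ has a \emph{two-term expansion} if there are real numbers $A,B\ne0$, $\kappa,\delta>0$ and $\beta$ such that, as $D\to\infty$ in $\calD$,
\[
a(D)=A\,D^{-\beta}e^{\kappa\sqrt D}\Bigl(1+(B+o(1))e^{-\delta\sqrt D}\Bigr).
\]
\end{definition}

\subsection{The second term in general}

We show that a non-zero term in \eqref{eq:pure} almost always forces another one. The next lemma is a variant of Lehmer's factorization \cite{Lehmer} of the sums in the series for $p(n)$.

\begin{lemma}\label{lem:factor}
Let $\mu>0$ be rational. There are infinitely many primes $\ell$ such that, for all $n\in\rho+\Z$,
\[
K_{\mu/\ell^2}(n)=\ell^{-k}K_\mu(n)\sum_{x=1}^{\ell-1}\leg x\ell e_\ell(\mu\bar x-nx).
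\]
\end{lemma}

\begin{proof}
Let $c_0=\lceil\sqrt{m_0/\mu}\,\rceil$. Take any prime $\ell\equiv1\pmod{N\,c_0!}$ which divides neither the numerator nor the denominator of $\mu$. By \eqref{eq:m0}, a non-zero term of $K_{\mu/\ell^2}$ has denominator $c\ell$, where $c\le c_0$ and $m:=\mu c^2\in N^{-1}\Z$.

Fix such a $c$, and a matrix $\gamma$ as in \eqref{eq:Kmu} with $d>0$. Put $L=cN$, so that $\ell\equiv1\pmod L$. The reduced classes $h'$ modulo $c\ell$ which lie above $h$ are indexed by $x=1,\dots,\ell-1$. For each $x$ we choose $h'$ and $d'>0$ with
\[
h'\equiv h,\quad d'\equiv d\pmod L,\qquad h'\equiv cx,\quad d'\equiv\overline{cx}\pmod\ell .
\]
Then $b'=(h'd'-1)/(c\ell)$ is an integer with $b'\equiv b\pmod N$. So $\gamma'=\left(\begin{smallmatrix}h'&b'\\c\ell&d'\end{smallmatrix}\right)$ is congruent to $\gamma$ modulo $N$.

For $c$ odd we have $\leg{d'}{c\ell}=\leg dc\leg{d'}\ell$. For $c$ even, quadratic reciprocity and $d'\equiv d\pmod{4c}$ give $\leg{c\ell}{d'}=\leg cd\leg{d'}\ell$. Also $\leg c\ell=1$, since $\ell\equiv1\pmod{8c}$. By Lemma~\ref{lem:eta}, $\nu(\gamma')/\nu(\gamma)=\leg x\ell$. As $2k$ is odd, \eqref{eq:congr} yields
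\[
b_{\gamma'}(m)=\leg x\ell b_\gamma(m).
\]

Finally, $Z=N(md'-nh')$ is an integer, and the Chinese remainder theorem gives
\[
e\!\left(\frac{md'-nh'}{c\ell}\right)=e\!\left(\frac Z{L\ell}\right)=e\!\left(\frac ZL\right)e_\ell(\bar LZ)=e\!\left(\frac{md-nh}c\right)e_\ell(\mu\bar x-nx).
\]
Summing over $x$, $h$ and $c$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:twoterm}
Suppose that the coefficients $a(n)$ are integers, and let $\varepsilon,\sigma>0$. There are finitely many arithmetic progressions in $\rho+\Z$ such that:
\begin{enumerate}[(i)]
\item on each of them, $a(n)$ has a two-term expansion in the variable $D=Nn$;
\item the indices outside their union with $|a(n)|\ge e^{\varepsilon\sqrt n}$ have upper density at most $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the finite set of $\mu$ with $4\pi\sqrt\mu>\varepsilon/2$ and $K_\mu\not\equiv0$. By \eqref{eq:pure}, all but finitely many $n$ with $|a(n)|\ge e^{\varepsilon\sqrt n}$ have $K_\mu(n)\ne0$ for some $\mu\in\mathcal M$.

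Choose $J$ with $|\mathcal M|(2/3)^J\le\sigma$, and for each $\mu\in\mathcal M$ choose $J$ primes $\ell$ as in Lemma~\ref{lem:factor}. Given $\mu$, the $n$ for which $-\mu n$ is a non-zero square modulo none of these primes have density
\[
\prod_\ell\frac{\ell+1}{2\ell}\le\Bigl(\frac23\Bigr)^J .
\]
For all other $n$, Lemmas~\ref{lem:salie} and~\ref{lem:factor} show that $K_\mu(n)\ne0$ implies $K_{\mu/\ell^2}(n)\ne0$ for one of the primes $\ell$.

Now apply \eqref{eq:pure} with some $\varepsilon'>0$ smaller than all the numbers $4\pi\sqrt\mu/\ell$. Let $Q$ be a common period of the functions $K_\mu$ which occur, and keep the classes modulo $Q$ on which at least two of them are non-zero. We have just shown (ii). On each class that we keep, the two largest non-zero terms give an expansion as in Definition~\ref{def:two}. Its constants are real because $a(n)$ is real.
\end{proof}

\subsection{Two explicit cases}

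For $\spt(n)$ and $a_f(n)$ the second term never vanishes. Let
\[
A_c(n)=\sum_{\substack{h\bmod c\\(h,c)=1}}e^{\pi is(h,c)}\,e\!\left(-\frac{nh}c\right),
\]
where $s(h,c)$ is the Dedekind sum. Then $A_1(n)=1$, $A_2(n)=(-1)^n$ and $A_4(n)=2\cos(\pi(4n-1)/8)$.

\begin{lemma}\label{lem:explicit}
With $D=24n-1$ and $t=\pi\sqrt D/6$, we have as $n\to\infty$
\begin{align*}
\spt(n)&=\frac{\sqrt3}{\pi\sqrt D}\Bigl(e^{t}+(-1)^n\sqrt2\,e^{t/2}+O(e^{t/3})\Bigr),\\
a_f(n)&=\sqrt{\frac6D}\,\Bigl((-1)^{n+1}e^{t/2}-\sqrt2\cos\Bigl(\frac{\pi(4n-5)}8\Bigr)e^{t/4}+O(e^{t/6})\Bigr).
\end{align*}
In particular, both sequences have two-term expansions in $D$ on every class of $n$ modulo $4$.
\end{lemma}

\begin{proof}
By Bringmann \cite{Bringmann}, in the form recalled in \cite[Section 3]{AA}, the series
\[
\sum_{n\ge0}\Bigl(\spt(n)+\frac{24n-1}{12}\,p(n)\Bigr)q^{n-1/24}
\]
is the holomorphic part of a harmonic Maass form $F$ of weight $3/2$, and $F\eta$ transforms with weight $2$ under $\SL_2(\Z)$. Hence $F_\gamma=-\nu(\gamma)^{-1}F$, and the only non-zero $b_\gamma(m)$ is $b_\gamma(\frac1{24})=\nu(\gamma)^{-1}/12$. Since $\nu(\gamma)=e\bigl(\frac{h+d}{24c}\bigr)e^{-\pi is(h,c)}$, Proposition~\ref{prop:expansion} gives
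\[
\spt(n)+\frac D{12}\,p(n)=\frac\pi6D^{1/4}\sum_{c\le3}\frac{A_c(n)}c\,I_{1/2}\Bigl(\frac tc\Bigr)+O(e^{t/4}).
\]
(The corresponding exact formula is proved in \cite{AA}.) The Hardy--Ramanujan--Rademacher expansion \cite{Rademacher} of $Dp(n)/12$ is the same expression with $I_{3/2}$ in place of $I_{1/2}$. The first formula follows from
\[
I_{1/2}(x)-I_{3/2}(x)=\sqrt{\frac2{\pi x}}\Bigl(\frac{\sinh x}x-e^{-x}\Bigr).
\]

The second formula consists of the terms $c=1,2$ of the expansion of Dragonette and Andrews \cite{AndrewsMock},
\[
a_f(n)=\frac{\pi}{D^{1/4}}\sum_{c\le\sqrt n}\frac{(-1)^{\lfloor(c+1)/2\rfloor}}c\,A_{2c}\Bigl(n-\frac{c(1+(-1)^c)}4\Bigr)I_{1/2}\Bigl(\frac t{2c}\Bigr)+O(n).\qedhere
\]
\end{proof}

\section{The multiplicative rank}\label{sec:count}

Our theorems follow from the next statement, in which modularity plays no role.

\begin{proposition}\label{prop:core}
Let $a:\calD\to\Z$ have a two-term expansion. Let $X\ge16$, $r\ge1$ and $\calA\subset\calD\cap[1,X]$. Suppose that the numbers $a(D)$, $D\in\calA$, are non-zero and generate a subgroup of $\Q^\times$ of rank at most $r$. Then
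\[
|\calA|\ll X\left(\Bigl(\frac{r\log X}{\sqrt X}\Bigr)^{1/4}+\frac{\log\log X}{\log X}\right),
\]
where the implied constant depends only on $a$.
\end{proposition}

By dyadic summation, it is enough to prove this bound for $\calA\subset\calD\cap(X,2X]$ with $X$ large. We assume this in the next two subsections, and put
\[
\Delta:=\frac{r\log X}{\sqrt X}.
\]

\subsection{Three dilates}

\begin{lemma}\label{lem:box}
Let $x_1,\dots,x_R$ be non-zero linear combinations of $s$ given real numbers, with integer coefficients of absolute value at most $H$. If $|x_{i+1}|\le|x_i|/2$ for all $i<R$, then $2^R\le(2RH+1)^s$.
\end{lemma}

\begin{proof}
Each $|x_i|$ exceeds the sum of the later ones, so the $2^R$ subset sums are distinct. Each of them is a combination of the $s$ given numbers with integer coefficients of absolute value at most $RH$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $C\le X^{1/4}$, and let $c_1<c_2<c_3$ be integers in $(C,2C]$. The number of integers $b$ with $bc_1,bc_2,bc_3\in\calA$ is $O(\Delta X/C)$.
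\end{lemma}

\begin{proof}
The vectors of prime exponents of the numbers $a(D)$, $D\in\calA$, span a rational vector space of dimension at most $r$. So there is a set $S$ of at most $r$ primes such that projection to the coordinates in $S$ is injective on this space. Hence there are real numbers $\xi_p$ with
\begin{equation}\label{eq:lattice}
\log|a(D)|=\sum_{p\in S}v_p(a(D))\,\xi_p\qquad(D\in\calA).
\end{equation}
The valuations $v_p(a(D))$ are integers of size $O(\sqrt X)$. On the other hand, by Definition~\ref{def:two},
\begin{equation}\label{eq:log}
\log|a(D)|=\log|A|-\beta\log D+\kappa\sqrt D+(B+o(1))e^{-\delta\sqrt D}.
\end{equation}

Define
\[
w_1=1,\qquad w_2=-\frac{\sqrt{c_3}-\sqrt{c_1}}{\sqrt{c_3}-\sqrt{c_2}},\qquad w_3=\frac{\sqrt{c_2}-\sqrt{c_1}}{\sqrt{c_3}-\sqrt{c_2}}.
\]
These weights satisfy $\sum w_j=0$, $\sum w_j\sqrt{c_j}=0$ and $|w_j|\le4C$. For each $b$ as in the statement, put
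\[
x_b:=\sum_{j=1}^3w_j\log|a(bc_j)|+\beta\sum_{j=1}^3w_j\log c_j .
\]
When we insert \eqref{eq:log}, the first three terms cancel, and
\[
x_b=\sum_{j=1}^3w_j(B+o(1))e^{-\delta\sqrt{bc_j}} .
\]
Let $t_b=\sqrt{bc_1}$. For $j=2,3$ we have
\[
\sqrt{bc_j}-t_b\ge\frac b{2\sqrt{2X}}\ge\frac{\sqrt X}{6C}\ge\frac{X^{1/4}}6 .
\]
So the term $j=1$ dominates. For large $X$, uniformly in $b$ and the $c_j$,
\begin{equation}\label{eq:xb}
\tfrac12|B|\,e^{-\delta t_b}\le|x_b|\le2|B|\,e^{-\delta t_b}.
\end{equation}

Choose a maximal set of such $b$ for which the numbers $t_b$ are at least $\delta^{-1}\log8$ apart, and let $R\ll\sqrt X$ be its size. By \eqref{eq:xb}, the corresponding $|x_b|$ are non-zero and at least halve at each step. By \eqref{eq:lattice}, every $x_b$ is an integer combination, with coefficients $O(\sqrt X)$, of the numbers
\[
w_j\xi_p\quad(1\le j\le3,\ p\in S)\qquad\text{and}\qquad\beta\sum_jw_j\log c_j .
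\]
There are at most $3r+1$ of these, and they do not depend on $b$. Lemma~\ref{lem:box} therefore gives $R\ll r\log X$.

By maximality, all the $t_b$ lie in $R$ intervals of bounded length. Each interval accounts for $O(\sqrt X/C)$ values of $b$. The total is $\ll r\sqrt X\log X/C=\Delta X/C$.
\end{proof}

\subsection{Counting}

We now show that a large set contains many triples of dilates. We use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Its application to factorizations of integers goes back to Erd\H{o}s \cite{Erdos}.

\begin{lemma}\label{lem:KST}
For $2\le C\le X^{1/4}$, the number of $D\in\calA$ with a prime factor in $(C,2C]$ is
\[
\ll\frac XC+\frac{\Delta^{1/3}X}{\log C}.
\]
\end{lemma}

\begin{proof}
For $b\le2X/C$, let $d_b$ be the number of primes $c\in(C,2C]$ with $bc\in\calA$. It suffices to bound $\sum_bd_b$. There are $O(C/\log C)$ primes in $(C,2C]$, so Lemma~\ref{lem:three} gives
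\[
\sum_b\max(d_b-2,0)^3\le6\sum_b\binom{d_b}3\ll\Bigl(\frac C{\log C}\Bigr)^3\frac{\Delta X}C .
\]
By H\"older's inequality,
\[
\sum_bd_b\ll\frac XC+\Bigl(\frac XC\Bigr)^{2/3}\frac C{\log C}\Bigl(\frac{\Delta X}C\Bigr)^{1/3}=\frac XC+\frac{\Delta^{1/3}X}{\log C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Put $\theta=\max(\Delta^{1/3},1/\log X)$. We may assume that $\theta$ is smaller than a suitable absolute constant, since otherwise the bound is trivial. Let
\[
j_0=\lceil\log_2(1/\theta)\rceil,\qquad j_1=\lfloor1/(4\theta)\rfloor .
\]
Then $j_0<j_1$ and $2^{j_1}\le X^{1/4}$. We count the elements of $\calA$ with no prime factor in $(2^{j_0},2^{j_1}]$ by Lemma~\ref{lem:sieve}, and the others by Lemma~\ref{lem:KST}. This gives
\[
|\calA|\ll\frac{j_0}{j_1}X+\sum_{j_0\le j<j_1}\Bigl(\frac X{2^j}+\frac{\theta X}j\Bigr)\ll X\theta\log\frac1\theta\ll X\Bigl(\Delta^{1/4}+\frac{\log\log X}{\log X}\Bigr).\qedhere
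\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Apply Proposition~\ref{prop:twoterm} with $\sigma/2$ in place of $\sigma$. For large $X$, a set of at least $\sigma X$ large indices up to $X$ has $\gg X$ elements in one of the finitely many progressions. By Proposition~\ref{prop:core}, applied with $D=Nn$, their coefficients generate a group of rank $\gg\sqrt X/\log X$. The implied constants depend only on the form, $\varepsilon$ and $\sigma$. This proves (i).

Suppose that the set in (ii) has positive upper density. Its elements up to $X$ satisfy $P(a(n))\le y$ for some $y=y(X)$ with $X^{1/4}\le y=o(\sqrt X)$. Their coefficients lie in a group of rank $\pi(y)=o(\sqrt X/\log X)$, which contradicts (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
We have
\[
N(r,t,n)-N(s,t,n)=\frac1t\sum_{\zeta^t=1,\ \zeta\ne1}(\zeta^{-r}-\zeta^{-s})\sum_mN(m,n)\zeta^m .
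\]
By Lemma~\ref{lem:rankmock}, these integers are the coefficients of a mock modular form of weight $1/2$ with $\rho=-1/24$. So Theorem~\ref{theo:main}(ii) applies. The proof for the crank is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:spt}]
By Lemma~\ref{lem:explicit}, $a(n)$ vanishes for at most finitely many $n$, and Proposition~\ref{prop:core} applies on each class modulo $4$, with $D=24n-1$ and $r=\pi(y)$. Chebyshev's bound gives $\pi(y)\log X\ll y+X^{1/4}$. The contribution of $X^{1/4}$ is absorbed by the term $\log\log X/\log X$, and the stated bound follows. Taking $y=o(\sqrt X)$ gives the last assertion.
\end{proof}

\end{document}
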